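# Token Swapping below Factor Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the token swapping problem, every vertex of an $n$-vertex graph holds a token with a prescribed target. The tokens must be brought to their targets with as few swaps along edges as possible. The best known approximation factor has been $4$ since 2016, even for planar graphs. We give two randomized polynomial-time algorithms that improve on it. The first works on every graph and uses $(2+\varepsilon)\,\mathrm{OPT}+n\log^{O(1)}n$ swaps, for any fixed $\varepsilon>0$. The additive term drops to $O(n)$ on graphs that exclude a fixed minor or have bounded doubling dimension. The second is a $(4-\delta)$-approximation on all planar graphs, with no additive term, for an absolute constant $\delta>0$.

## 1 Introduction

Many reconfiguration problems ask for a shortest sequence of local moves between two given states. *Token swapping* is one of the most basic of them. The input is a connected graph $G=(V,E)$ with $n$ vertices and a permutation $\pi$ of $V$. The token that starts on $v$, which we call token $v$, has target $\pi(v)$. A *swap* exchanges the tokens at the two ends of an edge, and $\mathrm{OPT}$ denotes the least number of swaps that brings all tokens to their targets. Planar instances are of particular interest, because the problem is used to route qubits on hardware graphs such as grids [9].

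Paths, cycles and complete graphs admit exact polynomial-time algorithms [12, 16]. On trees the problem is NP-hard [1] and has a $2$-approximation [2, 16]. For general graphs, Miltzow, Narins, Okamoto, Rote, Thomas, and Uno [14] gave a $4$-approximation and proved APX-hardness. Hiken and Wein [11] raised the hardness bound to $14/13-\varepsilon$. They also showed that no factor below $4$ is possible for *locally optimal* algorithms, which never move both tokens of a swap away from their targets. All earlier algorithms are of this kind. To our knowledge, no factor below $4$ was known for planar graphs, or even for grids.

**Our results.** Our first result says that the factor $2$, known for trees, holds asymptotically on all graphs.

**Theorem 1 (Asymptotic Factor Two).** *There is a randomized polynomial-time algorithm for token swapping whose expected number of swaps is at most*
$$2\,\mathrm{OPT}+O\big(\mu\, n^{1/7}\,\mathrm{OPT}^{6/7}\big).$$
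*Here $\mu=O(\log n)$ for all graphs. For every proper minor-closed class, and for every class of bounded doubling dimension, $\mu=O(1)$.*

By Young's inequality, the bound is at most $(2+\varepsilon)\mathrm{OPT}+O(\mu^7n/\varepsilon^6)$ for every $\varepsilon>0$. So the ratio is $2+o(1)$ on any graph once the average distance of a token to its target grows faster than $\log^7n$. On planar graphs it suffices that this average tends to infinity.

The algorithm, given in Section 3, computes routes that use every edge equally often in both directions. It then lets the tokens walk along these routes one at a time, in random order. Each walk pushes the tokens in its way back by one step, and we make no attempt to restore them until the end. The point is that a pushed token behaves like a *reversible* random walk. After $k$ pushes it is therefore only about $\sqrt k$ steps from where it was, and the final repair is cheap.

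Theorem 1 gives no improvement when $\mathrm{OPT}$ is small compared with $n$. For planar graphs we can remove this restriction.

**Theorem 2 (Planar Graphs).** *There is a constant $\delta>0$ and a randomized polynomial-time algorithm for token swapping on planar graphs whose expected number of swaps is at most $(4-\delta)\,\mathrm{OPT}$.*

For this we confine the routes to a subgraph that is much smaller than $\mathrm{OPT}$. Section 4 cuts the graph into well-shaped cells. Section 5 shows that balanced routes can be moved out of the cells at the cost of a factor strictly below $2$ in length. Section 6 combines the parts.

Both algorithms always return a valid sequence. Independent repetitions make the bounds hold with high probability, up to a factor $1+1/n$. The constant $\delta$ is very small, and we have not tried to optimize it. We do not improve the worst-case factor on general graphs, and we do not treat colored tokens.

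**Related concepts.** The parameter $\mu$ is the *Markov type 2 constant* of the graph metric, introduced by Ball [3]. Our bounds on it are due to Bourgain [8] and to Ding, Lee, and Peres [10]. We know of no earlier use of this notion for token swapping. The simpler fact that two opposite walks along a path cancel each other's effect on it appears in hardness gadgets, for instance in [11].

The planar part borrows from network design. It uses Klein's strips and subset spanner [13] and the prize-collecting clustering of Bateni, Hajiaghayi, and Marx [5]. Our cells are a variant of the bricks of Borradaile, Klein, and Mathieu [7]. Those constructions preserve distances or connectivity, whereas we must also preserve the balance of every edge.

Parameterized and weighted versions of token swapping are studied in [6, 15].

## 2 A Simple Algorithm and a Linear Program

Let $d$ be the distance in $G$, and let $L=\sum_v d(v,\pi(v))$. Let $\nu$ be the number of *misplaced* tokens, those with $\pi(v)\ne v$. For a graph or path $F$, we write $|F|$ for its number of edges. The first three parts of the following lemma are known [11, 14].

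**Lemma 3.**

1. *$\mathrm{OPT}\ge L/2$.*
2. *The tokens on distinct vertices $u,v$ can be exchanged with $2d(u,v)-1$ swaps, leaving all other tokens in place.*
3. *A solution with at most $2L-\nu$ swaps can be found in polynomial time.*
4. *An optimal solution touches at most $\nu+\mathrm{OPT}-L/2$ vertices.*

*Proof.* A swap moves two tokens by one step each, which gives (1). For (2), move the first token along a shortest path to $v$, and then move the second token back to $u$. For (3), take each cycle $v_1,\dots,v_c$ of $\pi$ and exchange the contents of $v_i$ and $v_{i+1}$ for $i=c-1,\dots,1$. For (4), suppose that $h$ tokens move although they are not misplaced. Each of them makes at least two steps, so $2\,\mathrm{OPT}\ge L+2h$. $\square$

We call the algorithm in (3) the *simple algorithm*.

A family of directed walks is *balanced* if it traverses every edge equally often in both directions. The trajectories of the tokens in any swap sequence form a balanced family. This suggests the following linear program for a subgraph $H$ of $G$.

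For each $v\in V(H)$, the variables are a probability distribution $y_v$ on $V(H)$ and a nonnegative flow $x_v$ in $H$ that carries one unit from $v$ to $y_v$. The flow may contain cycles. For $v\notin V(H)$, we set $x_v=0$ and let $y_v$ be the point mass at $v$. With $f=\sum_v x_v$, we require
$$f(a,b)=f(b,a)\qquad\text{for every edge }ab\text{ of }H,$$
and we minimize
$$\sum_{(a,b)}f(a,b)\;+\;2\sum_{v,w}y_v(w)\,d(w,\pi(v)).$$
We call the second term the *penalty* and denote the optimum by $\mathrm{lp}(H)$. The triangle inequality, the zero flow, and the trajectories of an optimal solution give, respectively,
$$L\le \mathrm{lp}(H),\qquad \mathrm{lp}(H)\le 2L,\qquad \mathrm{lp}(G)\le 2\,\mathrm{OPT}.\tag{1}$$

## 3 Walking in Random Order

Let $\mu\ge1$ be the least constant such that every stationary reversible Markov chain $X_0,X_1,\dots$ on $V$ satisfies
$$\mathbb E\,d(X_0,X_k)^2\le \mu^2\,k\;\mathbb E\,d(X_0,X_1)^2\qquad\text{for all }k\ge1.\tag{2}$$
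In Hilbert space this inequality holds with constant $1$ [3]. Every $n$-point metric embeds there with distortion $O(\log n)$ [8], so $\mu=O(\log n)$. Ding, Lee, and Peres [10] proved that $\mu$ is bounded on every proper minor-closed class and on every class of bounded doubling dimension.

**Lemma 4.** *Given a subgraph $H$ with $m$ vertices, a randomized polynomial-time algorithm solves the instance with at most*
$$\mathrm{lp}(H)+O\big(\mu\, m^{1/7}L^{6/7}\big)$$
*swaps in expectation.*

*Proof.* If $m=0$ or $m\ge L$, the simple algorithm suffices, by (1). Otherwise put
$$\rho=L/m,\qquad q=\lceil\rho^{1/2}\rceil,\qquad k=\lceil \rho^{1/3}\rceil.$$
Solve the linear program, and let $\Lambda=\sum f(a,b)\le 2L$.

**The algorithm.** Decompose each $x_v$ into weighted simple directed cycles and weighted simple paths from $v$. The path weights, including that of the trivial path, sum to $1$, and the endpoints of the paths have distribution $y_v$. We create two kinds of *jobs*.

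- The job of token $v\in V(H)$ picks one of its paths, with probability equal to its weight.
- A cycle of weight $w$ gets $\lceil w\rceil$ jobs. Each picks the cycle with probability $w/\lceil w\rceil$, and nothing otherwise.

There are polynomially many jobs. In expectation, their picks traverse each arc $(a,b)$ exactly $f(a,b)$ times. We say that a path or cycle *enters* each of its vertices, except for the first vertex of a path.

Each job receives a time that is uniform in $[0,1]$. All picks and times are independent. We execute the jobs with time at most $1-1/q$, in order of time, as follows.

- For a cycle $v_0,v_1,\dots,v_\ell=v_0$, swap along its first $\ell-1$ edges in order.
- For a nontrivial path of token $v$, first *fetch* token $v$: exchange it with the token currently on $v$, using Lemma 3(2). Then swap it along the path.

In both cases, the token on each entered vertex moves one step backwards along the path or cycle. We call such a move a *push*. Finally, we run the simple algorithm on the resulting placement.

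The *anchor* of token $v$ is $v$ until its job is executed, and the endpoint of its path afterwards. Let $D_v(s)$ be its distance from its anchor at time $s$, and let $D(s)=\sum_v D_v(s)$. The main step is to show that, for all $s\le 1-1/q$,
$$\mathbb E\,D(s)\le \bar D:=\frac{\mu\Lambda}{\sqrt k}+2k\Big(qm+2m+\frac{\Lambda}{q}\Big)+\frac{\Lambda}{q}.\tag{3}$$

**An auxiliary process.** Divide $[0,1]$ into $q$ windows of equal length, and fix a window $I$. In the auxiliary process, each job *fires* at the points of its own Poisson process of rate $1$ on $[0,\infty)$, with an independent pick each time.

Consider a firing in $I$ and an arc $(z_1,z_0)$ of its pick. We follow a marker that this firing pushes from $z_0$ to $z_1$. The next firing that enters $z_1$ pushes the marker to some vertex $z_2$, and so on. Define the *drift* of the initial push to be $d(z_0,z_k)$.

A pick enters each vertex at most once, so pushes from $b$ to $a$ occur at rate $f(a,b)$. Since Poisson processes are memoryless, the marker moves from $b$ to $a$ with probability proportional to $f(a,b)$, independently of its past. As $f$ is symmetric, this Markov chain is reversible. Moreover, $f(a,b)/\Lambda$ is the stationary probability of a step from $b$ to $a$. The expected number of pushes in $I$ is $\Lambda/q$. Hence (2) gives
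$$\mathbb E\big[\text{total drift of the pushes in }I\big]\le \frac{\Lambda}{q}\,\mu\sqrt k.\tag{4}$$

We couple the two processes inside $I$, separately for each job. If the job fires in $I$, its real time and pick are those of a uniformly chosen firing in $I$. Otherwise, its real time falls in $I$ with the conditional probability that brings the total probability to $1/q$.

Call an occurrence of a job in $I$ *unmatched* if it belongs to only one of the two processes. The expected number of unmatched occurrences of a job is
$$2\big(1/q-1+e^{-1/q}\big)\le 1/q^2,$$
and their picks have the usual distribution. So the unmatched picks in $I$ have expected total length at most $\Lambda/q^2$. We attach such a coupled process to every window.

**Proof of (3).** Only the $m$ tokens that start in $H$ are affected by the jobs. Cut the history of each of them up to time $s$ at three kinds of moments:

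- the boundaries of the windows;
- the fetches in which it is one of the two exchanged tokens;
- the moments when an unmatched pick enters its current vertex.

Set aside the pushes made by unmatched picks. The other pushes fall into *runs* between consecutive cuts. There are at most $m$ fetches, so the expected number of runs is at most $qm+2m+\Lambda/q$. The expected number of pushes set aside is at most $\Lambda/q$.

A fetch does not increase $D$: one token returns to its anchor, and the other moves by the same distance. The fetched token then walks from its old anchor to its new one. Both exchanged tokens have a cut at the fetch. By the triangle inequality, $D(s)$ is therefore at most the number of pushes set aside, plus the sum over all runs of the distance between their two ends.

Let a run visit the vertices $p_0,\dots,p_j$. For each residue $r$ modulo $k$, we can go from $p_0$ to $p_j$ through the vertices $p_i$ with $i\equiv r$. Averaging over $r$ gives
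$$d(p_0,p_j)\le 2k+\frac1k\sum_{0\le i\le j-k}d(p_i,p_{i+k}).$$
During a run, the token moves exactly like a marker of the auxiliary process. Thus $d(p_i,p_{i+k})$ is the drift of the push from $p_i$ to $p_{i+1}$. Each push belongs to at most one run. Summing over the runs and applying (4) to each window proves (3).

**Counting the swaps.** The paths and cycles cost at most $\Lambda$ swaps in expectation.

Let $\tau_v$ be the time of the job of token $v$. Until this job is executed, the process does not depend on $\tau_v$. The expected cost of fetching $v$ is therefore at most
$$2\int_0^{1-1/q}\mathbb E\big[D_v(s)\mid \tau_v>s\big]\,ds\;\le\;2\int_0^{1-1/q}\frac{\mathbb E\,D_v(s)}{1-s}\,ds.$$
So all fetches together cost at most $2\bar D\ln q$ in expectation.

At the end, the expected distance from the anchor of token $v$ to its target is at most
$$\sum_w y_v(w)\,d(w,\pi(v))+d(v,\pi(v))/q.$$
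Hence the simple algorithm costs at most the penalty plus $2L/q+2\bar D$ in expectation. The total is at most
$$\mathrm{lp}(H)+2L/q+2(1+\ln q)\bar D.$$
Our choice of $q$ and $k$ gives $\bar D=O(\mu L\rho^{-1/6})$. The excess over $\mathrm{lp}(H)$ is thus $O(\mu L\rho^{-1/7})$, as claimed. $\square$

*Proof of Theorem 1.* Apply Lemma 4 with $H=G$, and use $L\le \mathrm{lp}(G)\le2\,\mathrm{OPT}$. $\square$

The factor $2$ cannot be lowered if $\mathrm{lp}(G)/2$ is used as the lower bound. For the reversal of a path, $\mathrm{lp}(G)=\lfloor n^2/2\rfloor$ and $\mathrm{OPT}=\binom n2$.

## 4 Cutting a Planar Graph into Cells

From now on, $G$ is embedded in the plane. A *disc* is a plane multigraph whose outer face is bounded by a cycle, possibly of length $2$. We call this cycle its *boundary*, and the length of the cycle its *perimeter*.

Let $T$ be a tree in $G$ with at least one edge. Cut the plane open along $T$, so that the walk around $T$ becomes a cycle bounding a new face. Taking this face as the outer face gives a disc $G_T$ of perimeter $2|T|$. There is a natural map $G_T\to G$, under which each vertex and each edge outside $T$ has exactly one preimage.

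Put $A=67$.

**Lemma 5.** *In polynomial time, we can divide $G_T$ along its edges into discs, called* cells*, of total perimeter $O(|T|)$, with the following property. The boundary $Z$ of each cell $C$ is split into* sides *by between two and four* corners*, and all vertices $a,b$ of $Z$ satisfy*
$$d_Z(a,b)\le A\,d_C(a,b).$$
*If $a$ and $b$ lie on a common side, then $d_Z(a,b)\le\frac54\,d_C(a,b)$.*

*Proof.* We first cut $G_T$ into strips, following Klein [13]. We then subdivide each strip.

**Strips.** Consider an unprocessed disc of perimeter at least $3$. Call a path on its boundary *slack* if it is more than $5/4$ times as long as the distance between its ends in the disc. The boundary minus one edge is slack. Let $S$ be a shortest slack path, and let $N$ be a shortest path in the disc between the ends of $S$.

The path $N$ meets $S$ only at these ends. Otherwise, a common inner vertex would split $S$ into two paths that are not slack, giving $|S|\le\frac54|N|$. So $N\cup S$ bounds a disc, which we call a *strip*. The remainder falls into discs bounded by parts of $N$ and parts of the old boundary, and we process these in turn. A disc of perimeter $2$ is itself a strip, with its two boundary edges as $N$ and $S$.

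Each step reduces the total perimeter of the unprocessed discs by at least $|S|/5$. Hence the strips have total perimeter $O(|T|)$.

Fix a strip. For the rest of the proof, $d$ denotes distance in this strip, so that $d\le d_C$ for every cell $C$ inside it. The path $N$ is a shortest path. Every proper subpath of $S$ is at most $5/4$ times as long as the distance between its ends. Adding one edge to such a subpath shows that
$$d_S(x,x')\le4\,d(x,x')\qquad\text{for all }x,x'\in S.$$

**Rungs.** For $x\in S$, let $w(x)=d(x,N)$. Call $x$ *low* if
$$w(x)\le w(x')+d_S(x,x')/8\qquad\text{for all }x'\in S.$$
For any $x\in S$, a vertex $x^*\in S$ that minimizes $w(x^*)+d_S(x,x^*)/8$ is low. It satisfies $d_S(x,x^*)\le8\big(w(x)-w(x^*)\big)$.

Go through the low vertices in order of nondecreasing $w$. Select $x$ unless an already selected vertex $x'$ has $d_S(x,x')\le16w(x)$. Both ends of $S$ are selected, and the following hold.

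- (a) Distinct selected vertices $x,x'$ satisfy $d_S(x,x')>16\max\{w(x),w(x')\}$.
- (b) Every $x\in S$ is within distance $16w(x)$ along $S$ of a selected vertex.

For (b), go from $x$ to $x^*$, and from there to a selected vertex.

For each selected $x$, choose a shortest path from $x$ to $N$. We call it a *rung* with *foot* $x$. The rungs at the ends of $S$ are single vertices.

A rung meets $S$ only in its foot. Indeed, another common vertex $x'$ would satisfy $w(x')\le w(x)-d_S(x,x')/4$, and $x$ would not be low. By (a), two rungs with feet $x,x'$ are at distance at least
$$d_S(x,x')/4-w(x)-w(x')\ge d_S(x,x')/8.\tag{5}$$
In particular, the rungs are disjoint. Also by (a), their total length is at most $|S|/16$.

The rungs divide the strip into the cells. The corners of a cell are the ends of its two rungs. Its sides are a part of $S$, a part of $N$, and its nontrivial rungs. The bound on the total perimeter follows.

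**Distances.** The claim for a common side holds because $N$ and the rungs are shortest paths and proper subpaths of $S$ are not slack. If $a,b$ are the two ends of $S$, we go along $N$.

For the general claim, write $t=d(a,b)$. In the first three cases below, $a$ lies on a rung with foot $x$, at distance $u$ from $x$. Then $d(a,N)=w(x)-u$.

1. *$b\in N$.* We have $w(x)-u\le t$. Going along the rung and then along $N$ takes at most $2(w(x)-u)+t\le3t$ steps.
2. *$b\in S$.* Since $x$ is low,
$$w(x)\le w(b)+d_S(x,b)/8\le (t+w(x)-u)+(u+t)/2.$$
So $u\le3t$, and $d_Z(a,b)\le u+4(u+t)\le19t$.
3. *$b$ lies on the other rung, with foot $x'$.* By (a) and (5), $d_Z(a,b)\le w(x)+w(x')+d_S(x,x')\le9t$.
4. *$a\in S$ and $b\in N$.* Here $w(a)\le t$. By (b), one of the two feet $x$ of the cell has $d_S(a,x)\le16t$. Then $d(x,b)\le17t$, and case 1 gives $d_Z(a,b)\le16t+51t=67t$. $\square$

## 5 Rerouting into a Small Subgraph

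We use the following form of Klein's subset spanner theorem.

**Theorem 6 (Klein [13]).** *For every $\eta>0$, there are a constant $c(\eta)$ and a polynomial-time algorithm with the following property. Given a planar graph $G$ and a connected subgraph $G_1$, it finds a subgraph with at most $c(\eta)|G_1|$ edges that preserves all $G$-distances between vertices of $G_1$ up to a factor $1+\eta$.*

Replacing walks by paths of the spanner may destroy their balance, and the obvious repair doubles their length. The next lemma saves a constant over this repair.

**Lemma 7.** *There are constants $C_0,\delta_0>0$ with the following property. Given a planar graph $G$ and a tree $T\subseteq G$ with at least one edge, we can compute in polynomial time a connected subgraph $H_T\supseteq T$ with $|H_T|\le C_0|T|$. Every balanced family of walks in $G$ with ends in $T$ can be replaced by a balanced family of walks in $H_T$ with the same ends, whose total length is at most $2-\delta_0$ times the original.*

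*Proof.* Put
$$R=2000A^2,\qquad \delta_0=\frac1{544R^2},\qquad \eta=\delta_0/2.$$
Let $G_1$ consist of $T$ and the images of all cell boundaries from Lemma 5. It is connected and has $O(|T|)$ edges. Let $H_T$ be the component containing $T$ of the union of $G_1$ and the spanner from Theorem 6.

Cut the given walks at every visit to a vertex of $G_1$. Some pieces are edges of $G_1$. These are balanced among themselves, and we keep them. Every other piece lifts to a walk through the interior of one cell, with both ends on its boundary. We call such a walk a *chord*.

Fix a cell with boundary $Z$ and perimeter $P$, and let $M>0$ be the total length of its chords. These chords form a balanced family. Hence, at each vertex of $Z$, equally many chords start and end. It suffices to replace them by a balanced family in $H_T$ with the same ends and total length at most $(2-\delta_0)M$. We identify walks on $Z$ with their images in $G_1$.

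Call a chord of length $\ell$ *special* if it starts within distance $R\ell$ along $Z$ of a corner. Otherwise call it *ordinary*. By Lemma 5, the shorter arc of $Z$ between the ends of a chord has length at most $A\ell$. For an ordinary chord, this arc contains no corner, so its length is at most $\frac54\ell$. An ordinary chord also has $\ell<P/R$.

**Case 1: the special chords have total length at most $M/R$.**

Replace each chord by its shorter arc. The arcs have total length at most $\frac54M+AM/R$. Equally many of them start and end at each vertex, so their net flow is the same on all edges of $Z$. Let $g$ be its absolute value. We restore balance by inserting $g$ opposite turns around $Z$ into one of the arcs. It remains to bound their length $gP$.

There is an ordinary chord, so $P\ge3$. Map $Z$ to a regular $P$-gon with unit sides, centered at the origin. By Lemma 5, both coordinates of this map are $A$-Lipschitz with respect to distance in the cell. Extend each coordinate $\psi$ to the whole cell by
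$$z\mapsto\min_{a\in Z}\big(\psi(a)+A\,d_C(a,z)\big),$$
and truncate the values to $[-P,P]$. Every edge of the cell now maps to a segment of length at most $2A$.

For a walk $W$, let $J(W)$ be the integral of $x\,dy$ along its image. Since the chords are balanced, their values of $J$ sum to zero. The values for the arcs sum to $\pm g$ times the area of the polygon, and this area is at least $P^2/21$.

A closed curve of length $\lambda$ in $[-P,P]^2$ satisfies $|\int x\,dy|\le\lambda\min\{\lambda,P\}$. A chord of length $\ell$ and its reversed arc map to a closed curve with $\lambda\le3A\ell$. Summing over all chords gives
$$\frac{gP^2}{21}\le9A^2\sum\ell\min\{\ell,P\}\le 9A^2P\Big(\frac MR+\frac MR\Big),$$
where the two terms come from the ordinary and the special chords. So $gP\le378A^2M/R$. The new walks have total length at most
$$\tfrac54M+379A^2M/R\le\tfrac32M.$$

**Case 2: the special chords have total length more than $M/R$.**

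A *circuit* is a cyclic sequence of chords. Its *gaps* are the shorter arcs of $Z$ from the end of each chord to the start of the next. Its *top* is the greatest length of a special chord in it, or $0$ if it has none. For a partition of the chords into circuits, let $\Gamma$ be the total length of all gaps, and let $\Theta$ be the sum of all tops.

Choose a partition that minimizes $2\Gamma-\Theta$. Some partition has $\Gamma=0$, because equally many chords start and end at each vertex. Hence
$$2\Gamma\le\Theta.\tag{6}$$

Suppose that one circuit contains two special chords with lengths in $[2^i,2^{i+1})$, whose starts are at distance less than $2^i/4$ along $Z$. Split the circuit just before each of these chords, and close up the two parts. This increases $2\Gamma$ by less than $2^i$. One part keeps the old top and the other has top at least $2^i$, so $\Theta$ increases by at least $2^i$. This contradicts minimality.

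The special chords with lengths in $[2^i,2^{i+1})$ all start in at most four arcs of length at most $4R2^i$. Hence a circuit contains at most $4(16R+1)\le68R$ of them. Summing over $i$, the special chords of a circuit have total length at most $272R$ times its top. Therefore
$$\Theta\ge \frac{M}{272R^2}=2\delta_0M.\tag{7}$$

In each circuit, choose a longest special chord as the *leader*, or any chord if none is special. Replace each other chord by a shortest path in $H_T$, which is at most $1+\eta$ times as long. Together with the gaps, these paths form a walk from the end of the leader to its start. Replace the leader by the reverse of this walk.

The new family is balanced, except that each gap is traversed only backwards. Equally many gaps start and end at each vertex of $Z$, so the gaps can be joined into closed walks. Each of these passes through the end of a chord, and we append it to the replacement of that chord. The family is now balanced. By (6) and (7), its total length is at most
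$$2(1+\eta)(M-\Theta)+2\Gamma\le 2M+2\eta M-\Theta\le(2-\delta_0)M.\qquad\square$$

The algorithm only has to construct $H_T$. The rerouting serves to bound the value of the linear program.

## 6 A $(4-\delta)$-Approximation on Planar Graphs

It remains to choose the trees. We use prize-collecting clustering, in the following form.

**Theorem 8 (Bateni, Hajiaghayi, and Marx [5, Section 3]; see also [4]).** *Given a graph $G$ with nonnegative vertex potentials $\varphi$, one can compute in polynomial time a spanning forest $Y$ with $|Y|\le2\sum_v\varphi(v)$ and the following property. For every subgraph $F$, there is a vertex set $Q$ with $\sum_{v\in Q}\varphi(v)\le|F|$ such that any two vertices outside $Q$ that are connected in $F$ are also connected in $Y$.*

*Proof of Theorem 2.* Since $\mu$ is bounded on planar graphs, the error term in Lemma 4 is at most $C_1m^{1/7}L^{6/7}$ for an absolute constant $C_1$. Fix a rational $\theta\in(0,1)$ with
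$$C_1(4C_0\theta)^{1/7}\le\delta_0/4,$$
and put $\varepsilon=\theta\delta_0/32$.

**The algorithm.**

1. Compute the forest $Y$ of Theorem 8 for the potentials $\varphi(v)=\theta\,d(v,\pi(v))$.
2. Let $H$ be the union of the graphs $H_T$ from Lemma 7, over all components $T$ of $Y$ that have an edge.
3. Run the algorithm of Lemma 4 on $H$, and also run the simple algorithm. Return the shorter sequence.

The forest has at most $2\theta L$ edges, so $H$ has $m\le4C_0\theta L$ vertices. The error term in Lemma 4 is therefore at most $\delta_0L/4$.

If $\nu\ge\varepsilon L$ or $\mathrm{OPT}\ge(\frac12+\varepsilon)L$, then by Lemma 3 the simple algorithm uses at most $(4-2\varepsilon)\mathrm{OPT}$ swaps. Assume from now on that neither inequality holds.

Fix an optimal solution. Let $K$ be the graph formed by the edges it uses, and let $F$ be a maximal forest in $K$. By Lemma 3(4), $|F|\le2\varepsilon L$. Theorem 8 gives a set $Q$ with
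$$L_Q:=\sum_{v\in Q}d(v,\pi(v))\le 2\varepsilon L/\theta=\delta_0L/16.$$

**A solution of the linear program.** Let $U$ be the set of misplaced tokens outside $Q$. For $v\in U$, let $\pi'(v)$ be the first element of $U$ in the sequence $\pi(v),\pi^2(v),\dots$. Concatenating trajectories of the optimal solution gives a walk from $v$ to $\pi'(v)$.

Consider a component $K'$ of $K$ that contains at least two vertices of $U$. By Theorem 8, all its vertices in $U$ lie in a single tree $T$ of $Y$. The trajectories in $K'$ that we have not used belong to cycles of $\pi$ that avoid $U$, including fixed points. They form closed walks. Since $K'$ is connected, we can splice these closed walks, one after another, into the walks from $v$ to $\pi'(v)$.

The result is a balanced family with ends in $T$. Its total length is twice the number of swaps in $K'$. Apply Lemma 7 to this family, and let $x_v$ be the flow along the resulting walk from $v$ to $\pi'(v)$.

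Do this for every such component, and give all remaining tokens the zero flow. A remaining token $v\in U$ is the only vertex of $U$ in its component, so $\pi'(v)=v$. We obtain a feasible solution for $H$ with total flow at most $(2-\delta_0)\cdot2\,\mathrm{OPT}$.

Every token $v\in U$ ends at $\pi'(v)$, and every other token stays where it started. By the triangle inequality along the cycles of $\pi$,
$$\sum_{v\in U}d(\pi(v),\pi'(v))\le L_Q.$$
Also $\sum_{v\notin U}d(v,\pi(v))=L_Q$. The penalty is thus at most $4L_Q\le\delta_0L/4$.

By Lemma 4 and $L\le2\,\mathrm{OPT}$, the expected number of swaps is at most
$$(4-2\delta_0)\,\mathrm{OPT}+\frac{\delta_0L}{4}+\frac{\delta_0L}{4}\le(4-\delta_0)\,\mathrm{OPT}.$$
Since $2\varepsilon\le\delta_0$, the theorem holds with $\delta=2\varepsilon$. $\square$
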